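\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\pol}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Collocation of arbitrary order for fractional diffusion problems and Abel's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze piecewise polynomial collocation for Volterra equations with a completely monotone kernel. This class contains Abel's equation of the first kind and every eigenmode of the fractional diffusion equation. We show that the residual of the method obeys a maximum principle. Under an explicit condition on the collocation points, the method is then stable and quasi-optimal in a weighted maximum norm on \emph{every} time mesh, with a constant that depends only on the points. The condition holds for the Radau, Lobatto, Chebyshev extreme and equispaced points of every order. For Abel's kernel, a weaker condition also admits the Gauss points. This settles, for all these families, the long-standing question of whether collocation converges for Abel's equation. We also show that the classical condition for smooth kernels does not suffice. Combined with the hybridizable discontinuous Galerkin (HDG) method, collocation gives schemes for fractional diffusion that are unconditionally stable, have arbitrary order in time for $L_2$ initial data, and retain the spatial superconvergence when the memory is compressed into a sum of exponentials.
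\end{abstract}

\section{Introduction}
This paper concerns high-order time stepping for the subdiffusion problem
\begin{equation}\label{model}
u_t-\mathcal B_\alpha\Delta u=f\ \text{ in }\Omega\times(0,T],\qquad u=0\ \text{ on }\partial\Omega\times(0,T],\qquad u(0)=u_0,
\end{equation}
on a convex polyhedral domain $\Omega$, with $-1<\alpha<0$. We write
\[
\nu:=1+\alpha,\qquad \omega_\nu(t):=\frac{t^{\nu-1}}{\Gamma(\nu)},\qquad \I_\nu v:=\omega_\nu*v,\qquad \mathcal B_\alpha:=\partial_t\I_\nu,
\]
where $*$ is convolution on $(0,t)$ and $\I_0$ is the identity. Cockburn and Mustapha \cite{CM} discretized \eqref{model} in space by the HDG method and proved its superconvergence. They closed by asking for fully discrete methods that handle the memory efficiently.

Collocation is a natural candidate. It needs the memory term only at points, while Galerkin time stepping needs double integrals \cite{McLean}. It can be applied to either of the equivalent forms
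\begin{equation}\label{forms}
u-\I_\nu\Delta u=u_0+\I_1f,\qquad\qquad \I_{1-\nu}u_t-\Delta u=\mathsf f:=\I_{1-\nu}f.
\end{equation}
However, it does not inherit the energy identity of \eqref{model}, and its stability has to be uniform in the eigenvalues $\lambda$ of $-\Delta$. In the limit $\lambda\to\infty$, the first form becomes Abel's equation of the first kind, $\I_\nu u=F$.

We recall what is known, starting with Abel's equation. For $\nu=1$, collocation at the points $c_1<\dots<c_m$ of each step converges on uniform meshes if and only if $\prod_i(1-c_i)/c_i\le1$; see \cite[Chapter 2]{BrunnerBook}. For $0<\nu<1$, the lowest-order methods were analyzed by Weiss \cite{Weiss}. Stability on uniform meshes was studied by Eggermont \cite{Eggermont}. The determination of convergent collocation points is posed as an open problem in \cite{BrunnerOpen} and \cite[Chapter 6]{BrunnerBook}. We know of no earlier convergence proof that covers all degrees, even on uniform meshes.

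For \eqref{forms}, the classical theory for equations of the second kind gives constants that grow with $\lambda$. The continuous method of degree one is the L1 scheme, which is well understood \cite{SOG,KM}. The related L2 schemes reach order $3-\nu$ under restrictions on the mesh \cite{KoptevaL2,KW,Quan}. For collocation of higher degree, Franz and Kopteva developed a posteriori error control and studied the solvability of each step \cite{FK1,FK2}. A priori results of arbitrary order are available for Galerkin time stepping \cite{Mustapha,MNC,Zhang}.

Here we treat all these collocation methods at once, as approximations of
\begin{equation}\label{K}
\K u:=a\,u+\kappa*u=F,\qquad a\ge0,\quad \kappa\text{ completely monotone}.
\end{equation}
Suppose that $|\prod_i(1-x/c_i)|<1$ for $0<x\le1$. We prove that, on every mesh with steps $I_n$ of length $\delta_n$, the collocation solution $U$ satisfies
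\[
\max_n K(\delta_n)\sup_{I_n}|u-U|\le C\max_nK(\delta_n)\inf_{\deg p<m}\ \sup_{I_n}|u-p|,\qquad K(t):=a+\int_0^t\kappa,
\]
where $C$ depends only on $c_1,\dots,c_m$; see Theorem \ref{thm:main}. If the steps do not decrease, as for uniform and graded meshes, the weights can be dropped. This gives the optimal convergence of collocation for Abel's equation; see Theorem \ref{thm:abel}. For \eqref{forms} we obtain stability on every mesh, and the orders $m$ and $m+1-\nu$ on graded meshes; see Theorem \ref{thm:pde}. Since a positive sum of exponentials is completely monotone, compressing the memory does not affect the stability. This leads to a fast, superconvergent HDG scheme; see Corollary \ref{cor}.

The proof writes the residual on each step as a local term plus an integral of the past residual. We show that the kernel of this integral has one sign and mass at most one. The sign comes from a Chebyshev property shared by all completely monotone kernels; see Lemma \ref{lem:W}. We use three known tools. The first is P\'olya's theory of Wronskians \cite{Polya,KS}. The second is a representation of the history which is the analytic form of the first-passage formula for subordinators \cite[Chapter III]{Bertoin}. The third is the passage from residual to error through a positive resolvent, as in \cite{KoptevaPost,FK1}.

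The paper is organized as follows. Section \ref{sec:method} defines the methods, and Section \ref{sec:K} studies $\K$ on a single step. Section \ref{sec:err} contains the stability and error estimates. Section \ref{sec:appl} applies them to Abel's equation and to \eqref{model}, and Section \ref{sec:end} lists what remains open.

\section{The collocation methods}\label{sec:method}
Let $0=t_0<\dots<t_N=T$, $I_n:=(t_{n-1},t_n]$ and $\delta_n:=t_n-t_{n-1}$. Fix $0<c_1<\dots<c_m\le1$ and set $t_{ni}:=t_{n-1}+c_i\delta_n$. Let $S$ be the space of functions whose restriction to each $I_n$ lies in $\pol_{m-1}$, the polynomials of degree less than $m$. For scalar functions, we write $\|v\|_J:=\sup_J|v|$ and $\dist_n(v):=\inf_{p\in\pol_{m-1}}\|v-p\|_{I_n}$.

A function is completely monotone if it has the form $\kappa(t)=\int_{[0,\infty)}e^{-st}\,d\mu(s)$ with $\mu\ge0$. In \eqref{K} we always assume that $\kappa$ is locally integrable and that $\K\neq0$. The function $K=\K1$ is then positive, nondecreasing and concave. We call $\K$ \emph{singular} if $a>0$ or $\kappa(0+)=\infty$. The collocation solution and its residual are defined by
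\begin{equation}\label{coll}
U\in S,\qquad r:=\K U-F,\qquad r(t_{ni})=0\quad\text{for all }n,i.
\end{equation}
Lemma \ref{lem:step} shows that $U$ exists and is unique for every choice of points.

Our condition on the points involves the functions
\[
\phi(x):=\prod_{i=1}^m\Big(1-\frac x{c_i}\Big),\qquad \phi_\nu(x):=1-x^\nu L(x),
\]
where $L\in\pol_{m-1}$ interpolates $x^{-\nu}$ at $c_1,\dots,c_m$. We say that (H) holds if $\K$ is singular and one of the following is true:
\begin{itemize}
\item[(H1)] $|\phi|<1$ on $(0,1]$;
\item[(H2)] $\K=a\I_0+b\I_\nu$ with $0<\nu<1$, and $|\phi_\nu|<1$ on $(0,1]$.
\end{itemize}
Unless stated otherwise, $C$ depends only on the points, and also on $\nu$ in the case (H2).

Let $P_m$ and $\mathsf U_m$ be the Legendre polynomials and the Chebyshev polynomials of the second kind. For every $m$, (H1) holds for the Radau points, the Lobatto points and the Chebyshev extreme points (the last two without the point $0$). Indeed, in these cases $\phi(x)$ equals
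\[
\tfrac12(P_m+P_{m-1})(1-2x),\qquad (1-x)\frac{P_m'(1-2x)}{P_m'(1)},\qquad (1-x)\frac{\mathsf U_{m-1}(1-2x)}{m},
\]
respectively. It also holds for $c_i=i/m$, because $\prod_{i<m}|i-y|\le j!\,(m-1-j)!\le(m-1)!$ for $j\le y\le j+1\le m$.

To discuss (H2), note that $x^{-\nu}=\frac{\sin\pi\nu}{\pi}\int_0^\infty s^{-\nu}(x+s)^{-1}ds$, and that the interpolation error of $(x+s)^{-1}$ is $\phi(x)/[\phi(-s)(x+s)]$. Hence
\begin{equation}\label{phinu}
\phi_\nu(x)=\phi(x)\,\frac{\sin\pi\nu}{\pi}\int_0^\infty\frac{dy}{y^\nu(1+y)\,\phi(-xy)} .
\end{equation}
For $x>0$, the factor multiplying $\phi(x)$ lies in $(0,1)$. So the condition on the points in (H2) holds for all $\nu$ as soon as $|\phi|\le1$ on $[0,1]$. This includes the Gauss points, for which $\phi(x)=P_m(1-2x)$. The factor tends to zero as $\nu\to0$, uniformly on $[c_1,1]$, so \emph{any} set of points is admissible for small $\nu$.

We now define the methods for \eqref{model}. Let $W_h$, $\mathbf V_h$ and $M_h$ be the HDG spaces of \cite{CM}. They consist of discontinuous scalar functions, vector fields and face functions of degree $k$ on a simplicial mesh $\mathcal T_h$. Let $\tau\ge0$ be constant on each face of each element, and positive on at least one face of each. For $v\in W_h$ and $\widehat v\in M_h$, define $\mathbf q\in\mathbf V_h$ by
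\[
(\mathbf q,\mathbf r)=(v,\nabla\cdot\mathbf r)-\langle\widehat v,\mathbf r\cdot\mathbf n\rangle\qquad\text{for all }\mathbf r\in\mathbf V_h,
\]
where the integrals are summed over the elements and their boundaries. The HDG operator $A_h$ is the symmetric positive definite operator on $W_h$ with
\begin{equation}\label{Ah}
(A_hv,v)=\min\big\{\|\mathbf q\|^2+\langle\tau(v-\widehat v),v-\widehat v\rangle:\ \widehat v\in M_h,\ \widehat v|_{\partial\Omega}=0\big\}.
\end{equation}
Here $\|\cdot\|$ is the $L_2(\Omega)$-norm. We denote the minimizing flux by $\mathbf Qv$. With $P$ the $L_2$-projection onto $W_h$, the semidiscrete method of \cite{CM} reads $u_h'+\mathcal B_\alpha A_hu_h=Pf$, $u_h(0)=u_{0h}$. The two forms \eqref{forms} give two schemes.

\medskip\noindent\emph{Scheme D.} Find a $W_h$-valued piecewise polynomial $U$ of degree $m-1$ such that
\begin{equation}\label{D}
U+A_h(\kappa*U)=u_{0h}+\I_1Pf\qquad\text{at all }t_{ni}.
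\end{equation}
Here $\kappa$ is $\omega_\nu$ or a completely monotone approximation of it.

\medskip\noindent\emph{Scheme C.} Find a continuous $W_h$-valued piecewise polynomial $U$ of degree $m$ such that $U(0)=u_{0h}$ and
\begin{equation}\label{C}
\I_{1-\nu}U'+A_hU=P\mathsf f\qquad\text{at all }t_{ni}.
\end{equation}

On an eigenvector of $A_h$ with eigenvalue $\lambda$, Scheme D is \eqref{coll} with $\K v=v+\lambda\kappa*v$. Scheme C is \eqref{coll} for the unknown $U'$, with $\K=\I_{1-\nu}+\lambda\I_1$ and $F=P\mathsf f-\lambda u_{0h}$. Both operators are singular.

\section{Properties of the operator $\K$}\label{sec:K}
We begin with the inverse of $\K$.

\begin{lemma}\label{lem:G}
If $\K$ is singular, there is a locally integrable, completely monotone function $G$ with $\K G=1$. Hence $G*\K v=\I_1v$. Moreover,
\begin{equation}\label{Gbounds}
G(t)\le\frac1t\int_0^tG\le\frac2{K(t)},\qquad t^l|G^{(l)}(t)|\le C_l\,G(t/2).
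\end{equation}
The last bound holds for every completely monotone function, with $C_l$ depending only on $l$.
\end{lemma}
\begin{proof}
The function $az+\int z(z+s)^{-1}d\mu(s)$ is a complete Bernstein function. Its reciprocal is therefore a Stieltjes function \cite[Theorem 7.3]{SSV}, that is, it equals $g_0+\int_{[0,\infty)}(z+s)^{-1}d\rho(s)$ with $g_0,\rho\ge0$. Letting $z\to\infty$ shows that $g_0=0$ when $\K$ is singular. Set $G(t):=\int e^{-st}d\rho(s)$. Laplace transformation gives $\K G=1$. Hence $(K*G)(2t)=2t$, and so $K(t)\int_0^tG\le2t$. The last bound follows from $(st)^le^{-st}\le C_le^{-st/2}$.
\end{proof}

Let $W$ denote the Wronskian. We use the following theorem of P\'olya; see \cite{Polya} and \cite[Chapter XI]{KS}. Suppose that $w_0,\dots,w_l\in C^l(J)$ satisfy $W(w_0,\dots,w_j)>0$ on an interval $J$ for $0\le j\le l$. Then a nontrivial linear combination of these functions has at most $l$ zeros in $J$, counted with multiplicity, and $\det(w_j(x_i))>0$ whenever $x_0<\dots<x_l$.

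Define $K_j:=\K(t^j/j!)$ for $j\ge0$ and $K_j:=\kappa^{(-1-j)}$ for $j<0$. Then $K_j'=K_{j-1}$ on $(0,\infty)$ for all $j$. Set $D(p,0):=1$ and
\[
D(p,l):=W(K_p,\dots,K_{p+l-1})=\det\big(K_{p+j-i}\big)_{i,j=0}^{l-1}.
\]
The next result is the basis of our analysis.

\begin{lemma}\label{lem:W}
Let $\kappa\not\equiv0$ and $l\ge1$. Then $D(-1,l)>0$ and $D(0,l)>0$ on $(0,\infty)$. Moreover, if $v\in C^l[0,\delta]$ and $v^{(l)}>0$, then
\begin{equation}\label{Wv}
W(K_0,\dots,K_{l-1},\K v)>0\quad\text{on }(0,\delta].
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1.} We first show that \eqref{Wv} holds if $D(0,l)>0$ and $D(-1,j)>0$ for all $j\le l+1$. Write
\[
\mathcal Dw:=W(K_0,\dots,K_{l-1},w)=\sum_{i=0}^la_i(t)\,w^{(i)},\qquad a_l=D(0,l).
\]
By Taylor's formula, $\K v=\sum_{j<l}v^{(j)}(0)K_j+K_{l-1}*v^{(l)}$. Since $K_0(0)=a$ and $K_j(0)=0$ for $j\ge1$, we have, for fixed $t$,
\[
\mathcal D\K v(t)=a\,a_l(t)\,v^{(l)}(t)+\int_0^t\psi(t-s)\,v^{(l)}(s)\,ds,\qquad \psi(x):=\sum_{i=0}^la_i(t)K_{l-1-i}(x).
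\]
Now $\psi^{(j)}(t)=\mathcal DK_{l-1-j}(t)$. This vanishes for $j<l$, and it equals $(-1)^lD(-1,l+1)$ for $j=l$. Thus $\psi$ has an $l$-fold zero at $t$ and is positive just to the left of $t$. Since $\psi$ is a combination of $K_{-1},\dots,K_{l-1}$, P\'olya's theorem shows that it has no other zero. So $\psi>0$ on $(0,t)$, and \eqref{Wv} follows. The choice $v=t^l/l!$ gives $D(0,l+1)>0$.

\emph{Step 2.} Assume that $\mu$ has infinite support. Let $s_j$ be the sign of $K_j$, so that $s_j=1$ for $j\ge-1$ and $s_j=(-1)^{j+1}$ for $j\le-1$. Set
\[
\Delta(p,l):=s_ps_{p+1}\cdots s_{p+l-1}\,D(p,l).
\]
We prove by induction on $l$ that $\Delta(p,l)>0$ for all $p\le0$. This is clear for $l=0,1$. Assume it for all sizes up to $l\ge1$.

If $p\le-l-1$, every entry of $D(p,l+1)$ is a derivative of $\kappa$. Extracting the signs and reversing the order of the columns gives
\[
\Delta(p,l+1)=\det\Big(\int s^{\,-p-l-1+i+j}e^{-st}d\mu(s)\Big)_{i,j=0}^l .
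\]
This is a Gram determinant, and it is positive.

If $-l\le p\le-1$, we use the Desnanot--Jacobi identity
\[
D(p,l+1)\,D(p,l-1)=D(p,l)^2-D(p+1,l)\,D(p-1,l).
\]
In this range, $s_{p+l-1}s_{p+l}=1$ and $s_{p-1}s_p=-1$. The identity therefore becomes
\begin{equation}\label{DJ}
\Delta(p,l+1)\,\Delta(p,l-1)=\Delta(p,l)^2+\Delta(p+1,l)\,\Delta(p-1,l),
\end{equation}
and so $\Delta(p,l+1)>0$. Finally, the case $p=0$ follows from Step 1.

\emph{Step 3.} For general $\mu$, apply Step 2 to $\kappa+\varepsilon\omega_{1/2}$ and let $\varepsilon\to0$. We get $\Delta(p,l)\ge0$ for $p\le0$. Then \eqref{DJ}, with $p=-1$, gives $D(-1,l+1)D(-1,l-1)\ge D(-1,l)^2$. Since $D(-1,0)=1$ and $D(-1,1)=\kappa>0$, all the $D(-1,l)$ are positive. Since $D(0,1)=K>0$, Step 1 and induction complete the proof.
\end{proof}

We next consider a single step $(0,\delta]$.

\begin{lemma}\label{lem:step}
For any function $w$ on $(0,\delta]$, there is a unique $p\in\pol_{m-1}$ with $\K p=w$ at the points $c_i\delta$, and
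\begin{equation}\label{local}
K(\delta)\,\|p\|_{(0,\delta]}\le C\max_i|w(c_i\delta)|,
\end{equation}
where $C$ depends only on the points. The remainder $\R w:=w-\K p$ satisfies
\begin{equation}\label{Rbounds}
\|\R w\|_{(0,\delta]}\le C\|w\|_{(0,\delta]},\qquad \|\R\K v\|_{(0,\delta]}\le CK(\delta)\inf_{p\in\pol_{m-1}}\|v-p\|_{(0,\delta]}.
\end{equation}
If $v\in C^m[0,\delta]$ and $(-1)^mv^{(m)}\ge0$, then $\phi(t/\delta)\,\R\K v(t)\ge0$ on $(0,\delta]$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:W} and P\'olya's theorem, the matrix $(K_j(c_i\delta))$ has a positive determinant. This is also true if $\kappa\equiv0$, when it is a Vandermonde matrix with scaled columns.

To prove \eqref{local}, rescale so that $\delta=1$ and $K(1)=1$. Then $\K$ is the average, with respect to a probability measure on $[0,\infty]$, of the operators
\[
\K^sv:=\frac{s}{1-e^{-s}}\,e^{-s\,\cdot}*v,\qquad \K^\infty:=\I_0 .
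\]
The matrix of $\K^s$ depends continuously on $s\in[0,\infty]$. So the matrices of all normalized operators $\K$ form a compact set of invertible matrices, and \eqref{local} follows. The bounds \eqref{Rbounds} follow from \eqref{local}, from $\|\K v\|_{(0,\delta]}\le K(\delta)\|v\|_{(0,\delta]}$, and from $\R\K p=0$.

Finally, $\R\K v(t)$ is the determinant of $K_0,\dots,K_{m-1},\K v$ at the points $c_1\delta,\dots,c_m\delta,t$, divided by $\det(K_j(c_i\delta))$. Suppose that $v^{(m)}>0$. Then \eqref{Wv}, which is trivial if $\kappa\equiv0$, shows that this quotient has the sign of $\prod_i(t-c_i\delta)$. That is the sign of $(-1)^m\phi(t/\delta)$. The case $v^{(m)}\ge0$ follows by a limit.
\end{proof}

\begin{lemma}\label{lem:one}
If $\K$ is singular, then $|\R1(t)|\le|\phi(t/\delta)|$ on $(0,\delta]$. If $\K=a\I_0+b\I_\nu$ with $0<\nu<1$, then also $|\R1(t)|\le|\phi_\nu(t/\delta)|$.
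\end{lemma}
\begin{proof}
We may take $\delta=1$. For $0\le j\le m$, the function $v_\varepsilon:=(-1)^j\I_j[G(\cdot+\varepsilon)]$ satisfies
\[
(-1)^mv_\varepsilon^{(m)}=(-1)^{m-j}G^{(m-j)}(\cdot+\varepsilon)\ge0 .
\]
As $\varepsilon\to0$, $\K v_\varepsilon$ tends to $(-t)^j/j!$ by monotone convergence. Lemma \ref{lem:step} then gives
\begin{equation}\label{signs}
\phi\;\R\big((-t)^j\big)\ge0\qquad\text{for }0\le j\le m.
\end{equation}
Write $\phi=1+\sum_{j=1}^mx_j(-t)^j$, where $x_j>0$. Since $\phi$ vanishes at the points,
\[
\phi=\R\phi=\R1+\sum_{j=1}^mx_j\R\big((-t)^j\big).
\]
By \eqref{signs}, all the terms on the right have the same sign. Hence $|\R1|\le|\phi|$.

For the second bound we may assume $b>0$, since otherwise $\R1=0$. The divided differences of $x^{-\nu}$ alternate in sign. By Newton's formula, so do the coefficients of $L$. Thus $\phi_\nu=1-\sum_{j<m}(-1)^jy_j\,\omega_{j+1+\nu}$ with $y_j\ge0$. The identity $\R K_j=0$ reads $b\,\R\omega_{j+1+\nu}=-a\,\R(t^j/j!)$. Therefore
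\[
\phi_\nu=\R\phi_\nu=\R1+\frac ab\sum_{j<m}\frac{y_j}{j!}\,\R\big((-t)^j\big),
\]
and we conclude as before.
\end{proof}

\section{Error estimates}\label{sec:err}
In 4.1--4.3 we assume (H). For $t\in I_n$, we set $\chi(t):=|\phi((t-t_{n-1})/\delta_n)|$ in the case (H1). In the case (H2), we replace $\phi$ by $\phi_\nu$. We have $\chi\le1$ everywhere, and $\chi\le\theta_0<1$ on the right half of every step. We set $\theta:=(1+\theta_0)/2<1$.

\medskip\noindent{\bf 4.1 The equation of the residual.}
Let $\K_n$ and $\R_n$ be the translates of $\K$ and $\R$ to $I_n$. Thus $\K_nv(t)=av(t)+\int_{t_{n-1}}^t\kappa(t-s)v(s)\,ds$. For $t\in I_n$ and $-\infty<\xi<t_{n-1}$, define
\[
G_\xi(t):=G(t-\xi),\qquad g_\xi(t):=-G'(t-\xi),\qquad P_n(t,\xi):=\R_n\K_ng_\xi(t),
\]
and
\[
H_nw(t):=\int_0^{t_{n-1}}\K_ng_\xi(t)\,w(\xi)\,d\xi .
\]
Since $g_\xi=\partial_\xi G_\xi\ge0$ and $\K_nG_{t_{n-1}}=1$, we have
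\begin{equation}\label{Hbound}
\|H_nw\|_{I_n}\le\|w\|_{(0,t_{n-1}]}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $v$ be integrable and continuous on each $I_j$, with $\K v$ bounded. Then
\begin{equation}\label{hist}
\K v=\K_nv+H_n\K v\quad\text{on }I_n.
\end{equation}
If $F\in C[0,T]$, the residual satisfies
\begin{equation}\label{res}
r(t)=d_n(t)+\int_0^{t_{n-1}}P_n(t,\xi)\,r(\xi)\,d\xi\quad\text{for }t\in I_n,\qquad d_n:=-\R_n(F-H_nF).
\end{equation}
If $F=\K u$ with $u$ integrable and continuous on $(0,T]$, then $d_n=-\R_n\K_nu$.
\end{lemma}
\begin{proof}
Let $w:=\K(v1_{(0,t_{n-1}]})$. This function equals $\K v$ on $(0,t_{n-1}]$ and $\K v-\K_nv$ on $I_n$. By Lemma \ref{lem:G}, $G*w$ is constant for $t\ge t_{n-1}$. That is,
\[
\int_{t_{n-1}}^tG(t-\xi)w(\xi)\,d\xi=\int_0^{t_{n-1}}\big[G(t_{n-1}-\xi)-G(t-\xi)\big]w(\xi)\,d\xi=\int_{t_{n-1}}^tg,
\]
where $g:=\int_0^{t_{n-1}}g_\xi\,w(\xi)\,d\xi$. This function is integrable, since $|g|\le\|w\|_{(0,t_{n-1}]}G_{t_{n-1}}$. Applying $\K_n$ and differentiating, we get $w=\K_ng$ on $I_n$, which is \eqref{hist}.

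Taking $v=U$ gives $r=\K_nU+H_nr-(F-H_nF)$. We apply $\R_n$ and use $\R_nr=r$ and $\R_n\K_nU=0$ to obtain \eqref{res}. The last claim is \eqref{hist} with $v=u$.
\end{proof}

The following lemma is the maximum principle for the residual.

\begin{lemma}\label{lem:max}
For $t\in I_n$ and $\sigma\le t_{n-1}$,
\begin{equation}\label{mass}
\int_{-\infty}^\sigma|P_n(t,\xi)|\,d\xi=|\R_n\K_nG_\sigma(t)|\le\chi(t).
\end{equation}
Moreover,
\begin{equation}\label{contr}
\int_0^{t_{n-1}}|P_n(t,\xi)|\,\chi(\xi)\,d\xi\le\theta\,\chi(t).
\end{equation}
\end{lemma}
\begin{proof}
Both $g_\xi$ and $\partial_\xi g_\xi=G''(\cdot-\xi)$ are completely monotone and smooth on $\bar I_n$. By Lemma \ref{lem:step}, $P_n(t,\xi)$ and $\partial_\xi P_n(t,\xi)$ therefore have the same sign, and this sign does not depend on $\xi$. So $|P_n(t,\cdot)|$ is nondecreasing.

We now integrate $P_n=\partial_\xi\R_n\K_nG_\xi$. As $\xi\to-\infty$, $G_\xi$ tends uniformly on $I_n$ to a constant, which $\R_n\K_n$ annihilates. This gives the identity in \eqref{mass}. The integral is largest for $\sigma=t_{n-1}$. There it equals $|\R_n1(t)|$, which is at most $\chi(t)$ by Lemma \ref{lem:one}.

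A nondecreasing weight puts at least half of its mass on the right half of each $I_j$. Hence $\int_{I_j}|P_n|\chi\,d\xi\le\theta\int_{I_j}|P_n|\,d\xi$. Summing over $j<n$ gives \eqref{contr}.
\end{proof}

\medskip\noindent{\bf 4.2 Arbitrary meshes.}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} and let $F\in C[0,T]$. On every mesh, and for $1\le n\le N$,
\begin{equation}\label{stab}
\|r\|_{(0,t_n]}\le C\max_{j\le n}\|d_j\|_{I_j}\le C\|F\|_{(0,t_n]}.
\end{equation}
If $F=\K u$ with $u\in C[0,T]$, then
\begin{equation}\label{best}
\max_{j\le n}K(\delta_j)\,\|u-U\|_{I_j}\le C\max_{j\le n}K(\delta_j)\dist_j(u).
\end{equation}
If in addition $\delta_i\le\Lambda\delta_j$ for all $i\le j$, then
\begin{equation}\label{best2}
\|u-U\|_{(0,t_n]}\le C\Lambda\max_{j\le n}\dist_j(u).
\end{equation}
The constant $C$ depends only on the points, and on $\nu$ in the case {\rm(H2)}.
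\end{theorem}
\begin{proof}
Let $d:=\max_{j\le n}\|d_j\|_{I_j}$, and write $r=d_j+\tilde r$ on $I_j$. By \eqref{res} and \eqref{mass}, there is a smallest number $Z<\infty$ with $|\tilde r|\le Z\chi$ on $(0,t_n]$. Inserting $|r|\le d+Z\chi$ in the integral in \eqref{res}, and using Lemma \ref{lem:max}, we get
\[
|\tilde r|\le(d+\theta Z)\,\chi .
\]
Hence $Z\le d/(1-\theta)$. This proves the first inequality in \eqref{stab}. The second follows from \eqref{Rbounds} and \eqref{Hbound}.

If $F=\K u$, then $\|d_j\|_{I_j}\le CK(\delta_j)\dist_j(u)$ by \eqref{Rbounds}. By \eqref{hist}, for any $p\in\pol_{m-1}$,
\[
\K_j(U-p)=\K_j(u-p)-H_jr\qquad\text{at the points }t_{ji}.
\]
So \eqref{local} and \eqref{Hbound} give
\[
K(\delta_j)\|U-p\|_{I_j}\le CK(\delta_j)\|u-p\|_{I_j}+C\|r\|_{(0,t_{j-1}]},
\]
and \eqref{best} follows from \eqref{stab}. Finally, if $\delta_i\le\Lambda\delta_j$, then $K(\delta_i)\le\Lambda K(\delta_j)$, by concavity and because $\Lambda\ge1$. This gives \eqref{best2}.
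\end{proof}

\medskip\noindent{\bf 4.3 Graded meshes.}
We now derive a pointwise-in-time bound that involves only the data. For $F\in C[0,T]\cap C^{m+2}(0,T]$, set
\[
\M_t(F):=|F(0)|+\sum_{l=1}^{m+2}\int_0^t\xi^{l-1}|F^{(l)}(\xi)|\,d\xi .
\]
We assume that this quantity is finite. Integrating $(\xi^lF^{(l)})'$ from $0$ then shows that $\xi^l|F^{(l)}(\xi)|\le C\M_t(F)$ for $\xi\le t$ and $0\le l\le m+1$.

\begin{theorem}\label{thm:graded}
Assume {\rm(H)} and let $t_n=T(n/N)^\gamma$. Let $\beta\in[0,1]$ be such that $K(\delta)\le(\delta/t)^\beta K(t)$ for all $\delta\le t$; the value $\beta=0$ is always allowed. Set $\ell:=m+\beta$ and suppose that $\gamma>\ell$. Then, for $t\in I_n$ and every nonincreasing, locally integrable $\zeta\ge0$,
\begin{equation}\label{graded}
|r(t)|\le Cn^{-\ell}\M_{t_n}(F),\qquad (\zeta*|r|)(t)\le Cn^{-\ell}\M_{t_n}(F)\int_0^t\zeta .
\end{equation}
Here $C$ may also depend on $\gamma$ and $\beta$.
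\end{theorem}
\begin{proof}
The first $n$ steps form a mesh of the same kind. So it is enough to prove \eqref{graded} with $\M_T(F)$ in place of $\M_{t_n}(F)$, and we may assume that $\M_T(F)=1$.

The exact solution is $u=(G*F)'=F(0)G+G*F'$. We apply $(t\partial_t)^l$, for $l\le m+1$, under the integral sign in
\[
(G*F)(t)=\int_0^1t\,G(t(1-x))\,F(tx)\,dx .
\]
By \eqref{Gbounds}, the result is bounded by $C\int_0^tG$. Hence $|u^{(m)}(t)|\le Ct^{-m}/K(t)$. For $n\ge2$ we have $\delta_n\le Ct_{n-1}/n$, so that \eqref{Rbounds} gives
\[
\|d_n\|_{I_n}\le C\Big(\frac{\delta_n}{t_{n-1}}\Big)^m\frac{K(\delta_n)}{K(t_{n-1})}\le Cn^{-\ell}.
\]
By \eqref{stab}, the same bound holds for $n=1$, and $|r|\le C$.

Fix $\varepsilon\in(0,1)$ such that $\theta(1-\varepsilon)^{-\ell}<1$, and set $i(n):=\lfloor(1-\varepsilon)n\rfloor$. For $n\ge2/\varepsilon$, the distance $b:=t_{n-1}-t_{i(n)}$ is at least $t_n/C$. Then \eqref{mass}, \eqref{Rbounds} and \eqref{Gbounds} give
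\[
\int_0^{t_{i(n)}}|P_n(t,\xi)|\,d\xi\le CK(\delta_n)\,\delta_n^m\,|G^{(m)}(b)|\le C\Big(\frac{\delta_n}b\Big)^m\frac{K(\delta_n)}{K(b/2)}\le Cn^{-\ell}.
\]
For $n<2/\varepsilon$, the final bound follows directly from \eqref{mass}. So \eqref{res} becomes
\[
|r(t)-\tilde r(t)|\le Cn^{-\ell}\quad\text{on }I_n,\qquad \tilde r(t):=\int_{t_{i(n)}}^{t_{n-1}}P_n(t,\xi)\,r(\xi)\,d\xi .
\]
Let $Z$ be the smallest number with $|\tilde r|\le Zn^{-\ell}\chi$ on every $I_n$. The last integral involves only steps $I_j$ with $j\ge(1-\varepsilon)n$. Lemma \ref{lem:max} therefore gives $Z\le(1-\varepsilon)^{-\ell}(C+\theta Z)$. Hence $Z\le C$, which proves the first bound.

The second bound is clear for $n=1$. For $n\ge2$ we have $t_n\le Ct$, and so the first bound gives $|r(\xi)|\le Cn^{-\ell}(t/\xi)^{\ell/\gamma}$ for $\xi\le t$. The function $(t/\xi)^{\ell/\gamma}$ decreases in $\xi$ and has mean $(1-\ell/\gamma)^{-1}$ over $(0,t)$, while $\zeta(t-\xi)$ is nondecreasing. Chebyshev's integral inequality completes the proof.
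\end{proof}

\medskip\noindent{\bf 4.4 The condition on the points.}
For $\nu=1$, collocation converges on uniform meshes whenever $c_m=1$. We show that this fails for every $\nu<1$, so that a further condition on the points is needed.

\begin{proposition}\label{prop}
Let $\K=\I_\nu$ with $0<\nu<1$.
\begin{itemize}
\item[\rm(i)] If $|\phi_\nu(1)|>1$, then $r$ is not bounded uniformly over all meshes, even for $F\equiv1$.
\item[\rm(ii)] Let $(c_1,c_2,c_3)=(\varepsilon,2\varepsilon,1)$ with $\varepsilon$ small enough. Then there is $u\in C^\infty[0,1]$ whose collocation solutions on uniform meshes are unbounded as $N\to\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We have $r(t_1)=-\phi_\nu(1)$. For $n\ge2$, we have $r=\R_nw$ on $I_n$, where $w:=\I_\nu(U1_{(0,t_{n-1}]})-1$ is continuous and $w(t_{n-1})=r(t_{n-1})$. Hence $r(t_n)\to\phi_\nu(1)\,r(t_{n-1})$ as $\delta_n\to0$. Choosing each step small enough in turn makes $|r(t_n)|$ grow geometrically.

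(ii) Take unit steps on $(0,\infty)$. Then $\I_\nu U=\sum_{n\ge0}\sum_{j=0}^2b_{nj}(t-n)_+^{j+\nu}$, with $|b_{nj}|\le C\|U\|_{(0,n+1]}$. Define
\[
\Phi(t):=\Big(\sum_{n\ge0}z^n(n+t)^{j+\nu}\Big)_{j=0}^2,\qquad \hat b_j(z):=\sum_nb_{nj}z^n,\qquad \hat F_i(z):=\sum_nF(n+c_i)z^n .
\]
The collocation equations read $\mathsf A(z)\hat b(z)=\hat F(z)$, where $\mathsf A(z)$ has rows $\Phi(c_i)$.

We claim that $\det\mathsf A$ has a zero in $(0,1)$. Note that $\Phi(t)=t^\nu(1,t,t^2)+z\Phi(1+t)$. Put $z=\varepsilon^\nu y$ with $y$ fixed, and subtract $z\Phi(1)$ from the first two rows. For $i=1,2$, row $i$ becomes
\[
\varepsilon^\nu\big[(i^\nu,0,0)+\varepsilon\,(0,i^{1+\nu},0)+\varepsilon\,iy\,(\nu,\nu+1,\nu+2)+o(\varepsilon)\big].
\]
The third row is $(1,1,1)+o(1)$. Therefore
\[
\det\mathsf A(\varepsilon^\nu y)=\varepsilon^{1+2\nu}\big[2^\nu-(2-2^\nu)y+o(1)\big].
\]
Since $2^\nu<2$, this changes sign as $y$ increases. So for small $\varepsilon$ there are $z_0\in(0,1)$ and $\eta\neq0$ with $\eta^T\mathsf A(z_0)=0$.

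For $F=\I_\nu\varphi$ with $\varphi\in C_c^\infty(0,1)$, we have
\[
\eta^T\hat F(z_0)=\int_0^1\varphi(s)\sum_{i,n:\ n+c_i>s}\eta_i\,z_0^n\,\omega_\nu(n+c_i-s)\,ds .
\]
The sum is unbounded near $s=c_i$ if $\eta_i\neq0$. So we can choose $\varphi$ for which the integral is not zero. The radius of convergence of $\hat b$ is then at most $z_0$. Hence $\|U\|_{(0,N]}\ge z_0^{-N/2}$ for infinitely many $N$.

After scaling to $[0,1]$, the exact solution is $\varphi(N\cdot)$, and each of its derivatives grows only like a power of $N$. So the maps $u\mapsto U$ from $C^\infty[0,1]$ to $L_\infty(0,1)$ are not equicontinuous. The Banach--Steinhaus theorem gives the required $u$.
\end{proof}

For $m=1$ we have $\phi_\nu(x)=1-(x/c_1)^\nu$, so that (H2) requires $c_1>2^{-1/\nu}$. By (i), this threshold is sharp for stability on arbitrary meshes.

\section{Abel's equation, fractional diffusion and superconvergence}\label{sec:appl}
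\noindent{\bf 5.1 Abel's equation.}
Let $0<\nu<1$ and consider
\begin{equation}\label{abel}
\mathcal Vu(t):=\int_0^t\omega_\nu(t-s)\,H(t,s)\,u(s)\,ds=F(t),
\end{equation}
where $H$ is $C^1$ on $0\le s\le t\le T$ and $H(t,t)\ne0$.

\begin{theorem}\label{thm:abel}
Assume that $|\phi_\nu|<1$ on $(0,1]$. This holds, for all $m$ and $\nu$, for the Gauss, Radau, Lobatto, Chebyshev extreme and equispaced points. Let $u\in C[0,T]$ solve \eqref{abel}. Suppose that $\delta_i\le\Lambda\delta_j$ for $i\le j$, and that $\max_n\delta_n$ is small enough. Then there is a unique $U\in S$ with $\mathcal VU=F$ at all $t_{ni}$, and
\[
\|u-U\|_{(0,T]}\le C\inf_{v\in S}\|u-v\|_{(0,T]}.
\]
The constant and the bound on the steps depend only on the points, $\nu$, $\Lambda$, $H$ and $T$.
\end{theorem}
\begin{proof}
After dividing the equation by $H(t,t)$, we may assume that $H(t,t)=1$. The operator $\I_{1-\nu}\mathcal V$ has the kernel
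\[
J(t,s)=\int_0^1\omega_{1-\nu}(1-x)\,\omega_\nu(x)\,H(s+x(t-s),s)\,dx,\qquad J(s,s)=1 .
\]
Hence $\mathcal V=\I_\nu(\I_0+\mathcal N)$, where $\mathcal N$ is the Volterra operator with the continuous kernel $\partial_tJ$.

Let $\Pi w$ be the solution of \eqref{coll} for $\K=\I_\nu$ and $F=\I_\nu w$. The collocation equations for \eqref{abel} are equivalent to $U=\Pi(u-\mathcal Ne)$, where $e:=U-u$. By \eqref{best2}, $\|\Pi w\|_{(0,t_n]}\le C\|w\|_{(0,t_n]}$. Since $e=(\Pi u-u)-\Pi\mathcal Ne$, we get
\[
\|e\|_{I_n}\le C\max_{j\le n}\dist_j(u)+C\sum_{j\le n}\delta_j\|e\|_{I_j}.
\]
For small steps, the discrete Gr\"onwall inequality gives the estimate. The case $u=0$ gives uniqueness, and hence existence.
\end{proof}

In particular, the error on uniform meshes is $O(N^{-m})$ if $u\in C^m[0,T]$. Suppose instead that $|u(t)-u(0)|+t^m|u^{(m)}(t)|\le Ct^\sigma$ with $\sigma>0$. Then the same order holds on the graded mesh with $\gamma\ge\max\{1,m/\sigma\}$.

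\medskip\noindent{\bf 5.2 Fractional diffusion.}
Let $u_h$ be the solution of \eqref{D} or \eqref{C} when the equation is imposed at all times. For $L_2(\Omega)$-valued functions, we define $\M_t$ with norms in place of absolute values.

\begin{theorem}\label{thm:pde}
{\rm(D)} Assume {\rm(H1)}, or assume that $\kappa=\omega_\nu$ and $|\phi_\nu|<1$ on $(0,1]$. On every mesh, Scheme D satisfies, for $t\in I_n$,
\[
\|U(t)\|\le C\Big(\|u_{0h}\|+\int_0^{t_n}\|f\|\Big).
\]
On the graded mesh with $\gamma>m$,
\[
\|(u_h-U)(t)\|\le Cn^{-m}\min\big\{\|u_{0h}\|+\M_{t_n}(\I_1f),\ \M_{t_n}\big(\I_1(Pf-\kappa A_hu_{0h})\big)\big\}.
\]
{\rm(C)} Assume {\rm(H1)}. On every mesh, Scheme C satisfies, for $t\in I_n$,
\[
\|U(t)\|\le C\Big(\|u_{0h}\|+t^\nu\|\mathsf f(0)\|+t^\nu\int_0^{t_n}\|\mathsf f'\|\Big).
\]
On the graded mesh with $\gamma>m+1-\nu$,
\[
\|(u_h-U)(t)\|\le Cn^{-(m+1-\nu)}\min\big\{\|u_{0h}\|+t^\nu\M_{t_n}(\mathsf f),\ t^\nu\M_{t_n}(P\mathsf f-A_hu_{0h})\big\}.
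\]
The constants do not depend on $A_h$, $N$, $T$ or $\kappa$. Under {\rm(H1)}, the stability constants do not depend on $\nu$.
\end{theorem}
\begin{proof}
We expand in an orthonormal eigenbasis of $A_h$. By Minkowski's inequality, it is enough to prove the estimates for one component, uniformly in its eigenvalue $\lambda$.

(D) Here $a=1$, so that $G(0)=1$ and $\int_0^\infty|G'|\le1$. Differentiating $G*\K v=\I_1v$ gives
\begin{equation}\label{inv}
v=\K v+G'*\K v .
\end{equation}
The choice $v=U$ and \eqref{stab} give the stability. The choice $v=U-u_h$ gives $|U-u_h|\le|r|+|G'|*|r|$. Theorem \ref{thm:graded}, with $\beta=0$ and $\zeta=|G'|$, then gives the first error bound. For the second, note that $u_h-u_{0h}$ and $U-u_{0h}$ are the exact and the collocation solutions for $F=\I_1(Pf-\lambda\kappa u_{0h})$.

(C) Here $K(t)=\omega_{2-\nu}(t)+\lambda t$, so we can take $\beta=1-\nu$. By \eqref{Gbounds}, $\int_0^tG\le2\min\{t^\nu,\lambda^{-1}\}$. By Lemma \ref{lem:G},
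\[
U-u_{0h}=G*\K U',\qquad U-u_h=G*r .
\]
Since $F=P\mathsf f-\lambda u_{0h}$, the estimates follow from \eqref{stab} and from Theorem \ref{thm:graded} with $\zeta=G$.
\end{proof}

At the final time, the schemes thus have order $m$ and $m+1-\nu$ for initial data in $L_2(\Omega)$. For $m=1$ and $c_1=1$, Scheme C is the L1 scheme, and we recover its known order $2-\nu$ \cite{SOG,KM}.

\medskip\noindent{\bf 5.3 A fast superconvergent HDG scheme.}
For $v\in W_h$, the postprocessed function $v^\star$ of \cite{CM} is defined on each element $E$ as follows. It is the polynomial of degree $k+1$ with the same mean as $v$ such that $(\nabla v^\star+\mathbf Qv,\nabla w)_E=0$ for all $w$ of degree $k+1$.

Assume that $k\ge1$ and that $\mathcal T_h$ is quasi-uniform. On each element, let $\tau$ be bounded above and below by positive constants, or let it be $1/h$ on one face and zero on the others. Let $u\in C^1([0,T];H^{k+2}(\Omega))$, and let $u_{0h}$ be the HDG projection $\Pi_Wu_0$ of \cite{CGS}. We use two known estimates under these assumptions. By \cite[Section 5]{CM}, the semidiscrete solution satisfies
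\begin{equation}\label{CMest}
\sup_{t\le T}\|(u-u_h^\star)(t)\|\le C\,L_h\,h^{k+2},\qquad L_h:=\max\{1,\log(Th^{-2/\nu})\}^{1/2}.
\end{equation}
By \cite{CGS}, the steady-state HDG approximation $z_h:=A_h^{-1}P(-\Delta u_0)$ satisfies $\|u_{0h}-z_h\|\le Ch^{k+2}$.

\begin{corollary}\label{cor}
Under these assumptions, suppose that {\rm(H1)} holds, that $\M_t(\I_1f)\le Ct^\nu$ for $t\le T$, and that $\gamma\ge m/\nu$. Let $\kappa$ be any completely monotone kernel with $\|\kappa-\omega_\nu\|_{L_1(0,T)}\le h^{k+4}$. Then Scheme D on the graded mesh satisfies
\[
\sup_{0<t\le T}\|(u-U^\star)(t)\|\le C\big(L_h\,h^{k+2}+N^{-m}\big),
\]
where $C$ is independent of $h$, $N$ and $\kappa$.
\end{corollary}
\begin{proof}
Taking $\widehat v=0$ in \eqref{Ah} and using inverse estimates, we get $\|\mathbf Qv\|^2\le(A_hv,v)\le Ch^{-2}\|v\|^2$. Hence $\|v^\star\|\le\|v\|+Ch\|\mathbf Qv\|\le C\|v\|$. By \eqref{CMest}, it is then enough to estimate $u_h-U$, where $u_h$ corresponds to the kernel $\omega_\nu$.

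Let $\tilde u_h$ be the semidiscrete solution for the kernel $\kappa$. For each component, $\K(\tilde u_h-u_h)=\lambda(\omega_\nu-\kappa)*u_h$, with $\lambda\le Ch^{-2}$. We apply \eqref{inv} to $\tilde u_h-u_h$, and to $u_h$ with its own kernel, to get
\[
\|(\tilde u_h-u_h)(t)\|\le Ch^{k+2}\Big(\|u_{0h}\|+\int_0^T\|f\|\Big).
\]

To estimate $\tilde u_h-U$, we split the data as $(u_{0h}-z_h,0)+(z_h,f)$. By the first error bound of Theorem \ref{thm:pde}, the first part contributes $Ch^{k+2}$. Next, $\|A_hz_h\|\le\|\Delta u_0\|$, and \eqref{Gbounds} gives $\M_t(\I_1\kappa)\le C\int_0^t\kappa\le C(t^\nu+h^{k+4})$. By the second error bound, the second part contributes $Cn^{-m}(t_n^\nu+h^{k+4})$ on $I_n$. Since $\gamma\nu\ge m$, we have $n^{-m}t_n^\nu\le T^\nu N^{-m}$.
\end{proof}

Such kernels are obtained by applying the trapezoidal rule to $\omega_\nu(t)=\frac{\sin\pi\nu}{\pi}\int_{\mathbb R}\exp\big((1-\nu)x-te^x\big)\,dx$. This gives a sum of $O(\log^2h)$ exponentials with positive weights; see \cite{BM}. The history is then carried by that many vectors, each updated recursively. Under (H1), the stability bound of Theorem \ref{thm:pde} holds however crude the sum is.

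\section{Summary and concluding remarks}\label{sec:end}
We have shown that the residual of collocation obeys a maximum principle for completely monotone kernels. For the classical families of points and for every degree, this gives stability and weighted quasi-optimality on arbitrary time meshes. It proves the convergence of collocation for Abel's equation of the first kind. It also gives fully discrete, superconvergent HDG schemes of arbitrary order in time, whose memory can be compressed without loss of stability.

Three questions remain open. First, our condition on the points is sufficient, and sharp for $m=1$ on arbitrary meshes, but we do not have a necessary and sufficient condition for general $m$. Second, we do not know whether the weights in \eqref{best} can be dropped when $c_m=1$ and the steps decrease rapidly. Third, Theorem \ref{thm:pde} uses the symmetry of $A_h$, so convection terms would need a different argument.

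\begin{thebibliography}{99}
\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{BM} G. Beylkin and L. Monz\'on, Approximation by exponential sums revisited, \emph{Appl. Comput. Harmon. Anal.}, 28 (2010), 131--149.
\bibitem{BrunnerOpen} H. Brunner, Open problems in the discretization of Volterra integral equations, \emph{Numer. Funct. Anal. Optim.}, 17 (1996), 717--736.
\bibitem{BrunnerBook} H. Brunner, \emph{Collocation Methods for Volterra Integral and Related Functional Differential Equations}, Cambridge University Press, 2004.
\bibitem{CGS} B. Cockburn, J. Gopalakrishnan and F.-J. Sayas, A projection-based error analysis of HDG methods, \emph{Math. Comp.}, 79 (2010), 1351--1367.
\bibitem{CM} B. Cockburn and K. Mustapha, A hybridizable discontinuous Galerkin method for fractional diffusion problems, \emph{Numer. Math.}, 130 (2015), 293--314; arXiv:1409.7383.
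\bibitem{Eggermont} P. P. B. Eggermont, Stability and robustness of collocation methods for Abel-type integral equations, \emph{Numer. Math.}, 45 (1984), 431--445.
\bibitem{FK1} S. Franz and N. Kopteva, Pointwise-in-time a posteriori error control for higher-order discretizations of time-fractional parabolic equations, \emph{J. Comput. Appl. Math.}, 427 (2023), 115122.
\bibitem{FK2} S. Franz and N. Kopteva, Well-posedness and time stepping adaptivity for a class of collocation discretisations of time-fractional subdiffusion equations, arXiv:2602.18404.
\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, 1966.
\bibitem{KoptevaL2} N. Kopteva, Error analysis of an L2-type method on graded meshes for a fractional-order parabolic problem, \emph{Math. Comp.}, 90 (2021), 19--40.
\bibitem{KoptevaPost} N. Kopteva, Pointwise-in-time a posteriori error control for time-fractional parabolic equations, \emph{Appl. Math. Lett.}, 123 (2022), 107515.
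\bibitem{KM} N. Kopteva and X. Meng, Error analysis for a fractional-derivative parabolic problem on quasi-graded meshes using barrier functions, \emph{SIAM J. Numer. Anal.}, 58 (2020), 1217--1238.
\bibitem{KW} N. Kopteva and L. Wang, Error analysis of a backward L2 method on graded meshes for linear and semilinear subdiffusion equations, arXiv:2610.23780.
\bibitem{McLean} W. McLean, Implementation of high-order, discontinuous Galerkin time stepping for fractional diffusion problems, arXiv:2003.09805.
\bibitem{Mustapha} K. Mustapha, Time-stepping discontinuous Galerkin methods for fractional diffusion problems, \emph{Numer. Math.}, 130 (2015), 497--516.
\bibitem{MNC} K. Mustapha, M. Nour and B. Cockburn, Convergence and superconvergence analyses of HDG methods for time fractional diffusion problems, \emph{Adv. Comput. Math.}, 42 (2016), 377--393.
\bibitem{Polya} G. P\'olya, On the mean-value theorem corresponding to a given linear homogeneous differential equation, \emph{Trans. Amer. Math. Soc.}, 24 (1922), 312--324.
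\bibitem{Quan} C. Quan, S. Wang, S. Wang and J. Yang, Coefficient recombination and error estimates for the L2 method for subdiffusion on nonuniform meshes, arXiv:2610.39642.
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.
\bibitem{SOG} M. Stynes, E. O'Riordan and J. L. Gracia, Error analysis of a finite difference method on graded meshes for a time-fractional diffusion equation, \emph{SIAM J. Numer. Anal.}, 55 (2017), 1057--1079.
\bibitem{Weiss} R. Weiss, Product integration for the generalized Abel equation, \emph{Math. Comp.}, 26 (1972), 177--190.
\bibitem{Zhang} H. Zhang, F. Zeng, X. Jiang and Z. Zhang, Fast time-stepping discontinuous Galerkin method for the subdiffusion equation, arXiv:2309.02988.
\end{thebibliography}
\end{document}
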